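\documentclass[a4paper,11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\slth}{\mathfrak{sl}_3}

\begin{document}

\noindent{\Large\bf Coefficient systems on coset complexes\\ and the dimension of the Dinur--Liu--Zhang codes}\\[4ex]
\begin{center}
Claude\\
Autonomous unpublished manuscript
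\end{center}

\noindent{\bf Abstract.} Dinur, Liu and Zhang attached error-correcting codes to coset complexes of the groups $\SL_3(\F_{p^n})$ by imposing Reed--Solomon conditions of degrees $d_0,d_1,d_2$ along the edges. They proved local testability for small degrees and asked for the rate. We regard the codewords as linear forms on the $0$-th homology of a coefficient system. If $c=d_0+d_1+d_2\leq p-62$ we show that this homology is a Weyl module of level $c$ for the affine Lie algebra of type $A_2^{(1)}$. It follows that the dimension of the code is $(\Theta(c))^{8n}$ for large $n$ and that its rate decays exponentially in $n$. In particular, if $p\geq 251$ then no family in the locally testable range $d<p/4$ has constant rate.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $p$ be a prime number and let $\tau$ be a primitive element of $\F_{p^n}$. The group $G_n=\SL_3(\F_{p^n})$ is generated by the elementary matrices $u_s=1+\tau E_{s,s+1}$ with $s\in\Z/3\Z$. Its elements are the triangles of a coset complex whose edges are the cosets of the cyclic groups $\langle u_s\rangle$. This is a variant of the high dimensional expanders of Kaufman and Oppenheim (cf.\ \cite{KO}). Given integers $0\leq d_s<p$, Dinur, Liu and Zhang introduced the code
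\[
 C_n=\{f:G_n\to\F_p\;|\;\alpha\mapsto f(gu_s^\alpha)\mbox{ has degree at most }d_s\mbox{ for all }g,s\}.
\]
It has parity checks of bounded weight and a transitive automorphism group. Moreover, the product of two codewords is a codeword for the sum of the degrees.\\

Assume for the moment that all $d_s$ are equal to $d$. By \cite{DLZ}, Theorem 1.3, the codes have constant relative distance unless $d$ is close to $p$, and they are locally testable if $d<p/4$. Counting constraints gives a constant rate $\dim C_n/|G_n|$ only if $d>2p/3$. In the testable range the lower bound of \cite{DLZ} is a polynomial in $\log|G_n|$, and no upper bound is given. The authors ask for the rate and whether some choice of parameters yields constant rate, constant distance and local testability simultaneously (cf.\ \cite{DLZ}, \S1.2). Multiplicative Tanner codes of large dimension have since been obtained by changing the complex or the local codes (cf.\ \cite{GTZ}, \cite{KT} and \cite{Mat}). To our knowledge, the rate of the original codes has remained open.\\

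The aim of this article is to determine the growth of $\dim C_n$ for small degrees. Put $c=d_0+d_1+d_2$ and assume $1\leq c\leq p-62$. We prove
\begin{equation}\label{intro_rate}
 \frac{\dim C_n}{|G_n|}\;\leq\;\exp\Bigl(-\bigl(1-\tfrac{c}{p-1}\bigr)^2n\Bigr)
\end{equation}
as well as
\begin{equation}\label{intro_dim}
 \frac{8}{(c+2)^3}\max\{7,(c/8)^8\}^n\;\leq\;\dim C_n\;\leq\;9n\log_2(p)\cdot(25c)^{8n}
\end{equation}
(cf.\ Theorem \ref{upper} and Theorem \ref{lower}). Since $|G_n|$ is roughly $p^{8n}$, the dimension is therefore $|G_n|^{(\log c+O(1))/\log p}$ for large $n$, with an absolute implied constant. If $p\geq251$ then our hypothesis covers all $d<p/4$, and in this range the rate is at most $e^{-n/16}$. Thus, the testable range contains no family of constant rate. On the other hand, the dimension is always a positive power of the block length. For $d=\lfloor p/5\rfloor$ the exponent tends to $1$ as $p$ grows.\\

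The upper bounds come from a statement in representation theory. Let $\Gamma$ be the universal group generated by three elements $u_s$ of order $p$ any two of which generate a Heisenberg group. It acts on the reduction $W$ modulo $p$ of the integrable highest weight module of type $A_2^{(1)}$ with highest weight $(d_0,d_1,d_2)$. If $c\leq p-62$ we show that
\begin{equation}\label{intro_presentation}
 W\;\cong\;\F_p[\Gamma]\Big/\sum_s\F_p[\Gamma]\,(u_s-1)^{d_s+1}
\end{equation}
(cf.\ Theorem \ref{presentation}). Consequently, for any finite quotient of $\Gamma$, every codeword is a matrix coefficient of $W$. This forces codewords to satisfy strong degree bounds on large unipotent subgroups.\\

The viewpoint of coefficient systems is taken from Kohlhaase's work on pro-$p$ Iwahori--Hecke modules (cf.\ \cite{Koh}, \S2.1 and \S3.2). He spreads a module attached to one chamber out to a coefficient system on the building. The stalks are representations of finite reductive groups, and they are generated by the stalk at the chamber. Morphisms can then be constructed face by face on a single closed chamber, and their compatibility is tested on the generating subspace. His local input is due to Cabanes (cf.\ \cite{Cab}), and such systems go back to Ronan and Smith (cf.\ \cite{RS}). The right hand side of (\ref{intro_presentation}) is the $0$-th homology of a system of this shape, generated by a line. We consider the systems generated by the truncations $W_{\leq k}$ and pass from $k$ to $k+1$. For finite groups, comparisons of such homology groups with Weyl modules were made by Smith and V\"olklein (cf.\ \cite{SV}).\\

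The main difficulty is that $W$ contains Weyl modules of $\SL_2$ and $\SL_3$ whose highest weights are much larger than $p$. These are not generated by their highest weight vectors under the finite groups in question. In \S\ref{section_2} and \S\ref{subsection_3_1} we use interpolation with multiplicities to show that they are nevertheless presented by a thin layer at the top. In \S\ref{subsection_3_2} Lusztig's canonical basis is used to glue the local results. The estimates (\ref{intro_rate}) and (\ref{intro_dim}) are deduced in \S\ref{section_4}.\\

We only treat codes over the prime field. We do not obtain a closed formula for $\dim C_n$, and the upper bounds are not proved for $c>p-62$. In particular, a part of the range $d<p/4$ remains open for the finitely many primes $p<251$. Local testability for large degrees is not addressed.\\

\noindent{\bf Notation and conventions.} Throughout, $p\geq5$ is a prime number, $\F=\F_p$ and $S=\Z/3\Z$. Rows and columns of $3\times3$ matrices are indexed by $S$, and $E_{ij}$ are the matrix units. We fix integers $0\leq d_s<p$ for $s\in S$ and denote their sum by $c$. We write $[g,h]=ghg^{-1}h^{-1}$ for commutators in groups and $X^{(m)}=X^m/m!$ for divided powers. Derivatives of polynomials are always Hasse derivatives.

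\section{A reminder on coset complexes and Weyl modules}\label{section_1}

\subsection{Groups and codes}\label{subsection_1_1}

Let $\Gamma$ be the group with generators $u_s$, $s\in S$, and relations
\[
 u_s^p=1\quad\mbox{and}\quad[u_s,[u_s,u_t]]=1\quad\mbox{for all }s\neq t.
\]
For $J\subseteq S$ let $\Gamma_J$ be the subgroup generated by the $u_s$ with $s\in J$, and write $\Gamma_s=\Gamma_{\{s\}}$. There is a homomorphism $\Gamma\to\SL_3(\F[T])$ with $u_s\mapsto1+TE_{s,s+1}$. It shows that $\Gamma_s$ has order $p$ and that $\Gamma_J$ is the Heisenberg group of order $p^3$ if $|J|=2$. The coset complex of $\Gamma$ has the elements of $\Gamma$ as triangles, the cosets of the $\Gamma_s$ as edges and the cosets of the three Heisenberg groups as vertices.\\

If $G$ is a finite quotient of $\Gamma$ we denote by $C(G)$ the space of all maps $f:G\to\F$ such that $\alpha\mapsto f(gu_s^\alpha)$ is a polynomial function on $\F$ of degree at most $d_s$ for all $g\in G$ and $s\in S$. A function on $\F$ has degree at most $d$ if and only if its $(d+1)$-st difference vanishes. Therefore, any $f\in C(G)$ defines a linear form on
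\[
 N=\F[\Gamma]\Big/\sum_{s\in S}\F[\Gamma]\,(u_s-1)^{d_s+1},
\]
and $C(G)$ is the dual of the coinvariants of $N$ under $\ker(\Gamma\to G)$.\\

For $i\in S$ and a positive integer $h$ prime to $3$ we define $u_{i,h}\in\Gamma$ by $u_{i,1}=u_i$ and, for $h>1$, by
\begin{equation}\label{root_elements}
 u_{i,h}=\begin{cases}[u_{i,h-1},u_{i+h-1,1}]&\mbox{if }h\equiv2\bmod3,\\
 [u_{i,h-2},u_{i+h-2,2}]&\mbox{if }h\equiv1\bmod3.\end{cases}
\end{equation}
By induction, the image of $u_{i,h}$ in $\SL_3(\F[T])$ is $1+T^hE_{i,i+h}$.\\

Let $\tau\in\F_{p^n}^\times$ be such that $\tau^3$ generates the field $\F_{p^n}$. Any primitive element has this property. Substituting $T=\tau$ gives a homomorphism $\Gamma\to G_n=\SL_3(\F_{p^n})$. For $i\neq j$ the elements $\tau^h$ with $1\leq h\leq3n$ and $h\equiv j-i\bmod3$ form an $\F$-basis of $\F_{p^n}$. Hence the image contains all elementary matrices and is equal to $G_n$. We set $C_n=C(G_n)$.

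\subsection{Weyl modules and canonical bases}\label{subsection_1_2}

Consider the complex Kac--Moody algebra of type $A_2^{(1)}$ with Chevalley generators $e_s,f_s$, simple roots $\alpha_s$ and simple coroots $\alpha_s^\vee$. We identify the subalgebra $\n$ generated by the $f_s$ with a subalgebra of $\slth[T]$ via $f_s=TE_{s,s+1}$. The elements $f_{i,h}=T^hE_{i,i+h}$ with $3\nmid h$ are its real root vectors.\\

Let $L$ be the irreducible module with a highest weight vector $v$ of weight $\lambda$, where $\langle\lambda,\alpha_s^\vee\rangle=d_s$. Any weight $\mu=\lambda-\sum_sn_s\alpha_s$ of $L$ satisfies
\begin{equation}\label{level}
 \sum_{s\in S}\langle\mu,\alpha_s^\vee\rangle=c,
\end{equation}
and we call $\deg\mu=\sum_sn_s$ its degree. Let $L_\Z$ be the lattice generated by $v$ under the divided powers of the $f_s$ and put $W=L_\Z\otimes\F$. By the Serre relations, $\Gamma$ acts on $W$ through $u_s=\sum_mf_s^{(m)}$.\\

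If $X,Y$ are real root vectors such that $[X,Y]$ is a real root vector commuting with both, then $[\exp(aX),\exp(Y)]=\exp(a[X,Y])$ on $L$. Comparing coefficients in $a$ and using (\ref{root_elements}), we see that all $f_{i,h}^{(m)}$ preserve $L_\Z$ and that $u_{i,h}$ acts on $W$ as $\sum_mf_{i,h}^{(m)}$.\\

Let $B$ be the canonical basis of $L_\Z$, identified with the crystal of $L$. It consists of weight vectors. For $w\in B$ we denote by $\epsilon_s(w)$ and $\varphi_s(w)$ the numbers of elements above and below $w$ in its $s$-string, so that $\varphi_s(w)-\epsilon_s(w)=\langle\wt w,\alpha_s^\vee\rangle$. If $w\neq v$ then $\epsilon_s(w)>0$ for some $s$.\\

Let $J$ be a non-empty proper subset of $S$. Keeping only the arrows with labels in $J$ splits $B$ into finite $J$-components. Each of them has a highest weight $\xi$ and is the crystal of an irreducible representation of $\mathfrak{sl}_2$ or $\slth$. We call a union of $J$-components \emph{$J$-closed} if its $\Z$-span is stable under all $e_s^{(m)}$ and $f_s^{(m)}$ with $s\in J$. We shall use the following facts (cf.\ \cite{Lus}, Propositions 27.1.7 and 27.1.8, applied to the restriction of $L$ to the Levi subalgebra of type $J$).
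\begin{enumerate}[label=(B\arabic*)]
\item Let $B'$ be a union of $J$-components. Assume that whenever $B'$ contains a component of highest weight $\xi$, it contains all components whose highest weight lies in $\xi+\sum_{s\in J}\Z_{\geq0}\alpha_s$ and is different from $\xi$. Then $B'$ is $J$-closed.
\item If both $B'$ and $B'\setminus K$ have this property for some component $K\subseteq B'$, then the quotient of their spans is a Weyl module with canonical basis $K$.
\end{enumerate}
Unions and intersections of $J$-closed sets are $J$-closed, and a $J$-closed set is $\{s\}$-closed for all $s\in J$. By a \emph{$J$-module} we mean a quotient $\F B'/\F B''$ for finite $J$-closed sets $B''\subseteq B'$. A \emph{based submodule} is one which comes from an intermediate $J$-closed set. By (B1) and (B2), any $J$-module has a filtration by based submodules whose subquotients are the Weyl modules of its components.\\

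Now let $J=\{s,t\}$. We write $\Delta(a,b)$ for the Weyl module over $\F$ whose highest weight takes the values $a$ and $b$ on $\alpha_s^\vee$ and $\alpha_t^\vee$. Over the algebra generated by the divided powers of $f_s$ and $f_t$, the annihilator of its highest weight vector is the left ideal generated by
\begin{equation}\label{weyl_relations}
 f_s^{(m)}\mbox{ for }m>a\qquad\mbox{and}\qquad f_t^{(m)}\mbox{ for }m>b
\end{equation}
(cf.\ \cite{Lus}, Theorems 14.3.2 and 14.4.11).

\begin{lem}\label{tableaux}
If $w$ is an element of the crystal of $\Delta(a,b)$ which lies $g$ degrees below the top then $\max\{\epsilon_s(w),\epsilon_t(w)\}\geq g/4$. All strings in this crystal have at most $a+b+1$ elements.
\end{lem}
\begin{proof}
View $w$ as a semistandard tableau with entries $1,2,3$ (cf.\ \cite{HK}, Chapter 7). Let $n_1$ and $n_2$ be the numbers of entries $2$ and $3$ in the first row, and let $n_3$ be the number of entries $3$ in the second row. The signature rule gives $\epsilon_s=n_1$ and $\epsilon_t=n_2+\max\{0,n_3-n_1\}$. Thus, $g=n_1+2n_2+n_3\leq2(\epsilon_s+\epsilon_t)$. The second assertion holds because every weight pairs to at most $a+b$ with every coroot.
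\end{proof}

\section{Coefficient systems}\label{section_2}

\subsection{Systems generated by a truncation}\label{subsection_2_1}

Let $V$ be $W$ or a $J$-module and let $k$ be an integer. We denote by $V_{\leq k}$ the span of the basis vectors of degree at most $k$. This subspace is usually not stable under any $u_s$. We place it on the base triangle of the coset complex and place the module $\F[\Gamma_s]\cdot V_{\leq k}$ which it generates on the edge of type $s$. The latter is described by its relations
\[
 R_s^k(V)=\ker(\F[\Gamma_s]\otimes V_{\leq k}\longrightarrow V).
\]
\begin{defin}\label{homology}
Let $V$ be a $J$-module, or let $V=W$ and $J\subseteq S$ be arbitrary. We set
\[
 \Ho_J^k(V)=(\F[\Gamma_J]\otimes V_{\leq k})\Big/\sum_{s\in J}\F[\Gamma_J]\cdot R_s^k(V).
\]
\end{defin}
If $|J|=2$ this is the $0$-th homology of the resulting coefficient system on the link of a vertex. Taking the modules $\Ho^k_J(W)$ as stalks at the vertices, we obtain a $\Gamma$-equivariant coefficient system whose $0$-th homology is $\Ho_S^k(W)$. Only the formula in Definition \ref{homology} will be used below. Note that there are natural $\Gamma_J$-equivariant maps $\Ho_J^k(V)\to\Ho_J^{k+1}(V)\to V$.

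\subsection{The stalks at the edges}\label{subsection_2_2}

\begin{defin}
Consider an $s$-string with $m+1$ elements, exactly $e$ of which have degree at most $k$. We call it \emph{$k$-saturated} if $pe>m$.
\end{defin}
If a string of highest weight $\xi$ is $k$-saturated then so is any string of highest weight $\xi+r\alpha_s$ with $r\geq0$, because $m$ increases by $2r$ and $e$ by at least $r$. By (B1), the $k$-saturated strings of an $\{s\}$-module $V$ therefore span a based submodule $V^\sat$.

\begin{lem}\label{rank_one}
Let $V$ be an $\{s\}$-module with based submodules $V_1$ and $V_2$.
\begin{enumerate}[label=(\roman*)]
\item We have $V^\sat=\F[\Gamma_s]\cdot V^\sat_{\leq k}$.
\item The map $R_s^k(V)\to R_s^k(V/V_1)$ is surjective.
\item We have $R_s^k(V_1+V_2)=R_s^k(V_1)+R_s^k(V_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $V$ consist of a single string, with basis $f_s^{(r)}w$ for $0\leq r\leq m$. We identify a linear form $\omega$ on $V$ with the polynomial $\sum_r\omega(f_s^{(r)}w)x^r$ of degree at most $m$. The transpose of $\F[\Gamma_s]\otimes V_{\leq k}\to V$ sends a polynomial to its derivatives of order less than $e$ at the $p$ points of $\F$. By Hermite interpolation, $\F[\Gamma_s]\otimes V_{\leq k}\to V$ is surjective if $pe>m$ and injective otherwise.\\

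For general $V$ we filter by strings. The above map is then surjective for $V^\sat$ and injective for $V/V^\sat$. This proves (i) and shows $R_s^k(V)=R_s^k(V^\sat)$. The sequences
\[
 0\to V_1\to V\to V/V_1\to0\quad\mbox{and}\quad0\to V_1\cap V_2\to V_1\oplus V_2\to V_1+V_2\to0
\]
remain exact after applying $(\cdot)^\sat$ and $(\cdot)_{\leq k}$, since both operations select subsets of the bases. By (i) and the snake lemma they remain exact after applying $R_s^k$. This gives (ii) and (iii).
\end{proof}

In particular, the module $\F[\Gamma_s]\cdot v$ has dimension $d_s+1$. Thus, the annihilator of $v$ in $\F[\Gamma_s]$ is generated by $(u_s-1)^{d_s+1}$, and
\begin{equation}\label{start}
 \Ho_S^0(W)=N.
\end{equation}

\section{The presentation theorem}\label{section_3}

\subsection{The stalks at the vertices}\label{subsection_3_1}

In this subsection $J=\{s,t\}$ and $\Delta=\Delta(a,b)$. We shift degrees so that the highest weight vector $w_0$ of $\Delta$ has degree zero. Our aim is to show that $\Ho_J^j(\Delta)\to\Delta$ is bijective once $j$ is large enough in terms of $a+b$.

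\begin{lem}\label{generation}
Let $j'\geq0$ be such that $p\lceil(j'+1)/4\rceil>a+b$. Then the maps $\Ho_J^{j'}(\Delta)\to\Delta$ and $\Ho_J^{j'}(\Delta)\to\Ho_J^j(\Delta)$ are surjective for all $j\geq j'$.
\end{lem}
\begin{proof}
Let $w$ be a basis vector of degree $g>j'$. By Lemma \ref{tableaux}, one of its two strings, say the $s$-string, is $(g-1)$-saturated. By Lemma \ref{rank_one} (i) we have $w\in\F[\Gamma_s]\cdot\Delta_{\leq g-1}$. If $g\leq j$ then this relation belongs to $R_s^j(\Delta)$. Both assertions follow by induction on $g$.
\end{proof}

We identify $\Gamma_J$ with the group of upper unitriangular matrices over $\F$ via $u_s=1+E_{12}$ and $u_t=1+E_{23}$. Let $x,y,z$ be the entries in the positions $12$, $23$, $13$ and put $z'=z-xy$. Right multiplication by $u_s$ translates $x$ and fixes $y,z$. Right multiplication by $u_t$ translates $y$ and fixes $x,z'$. Inside $\F[x,y,z]$ we consider
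\[
 A_s=\bigoplus_{i\leq a}x^i\F[y,z]\quad\mbox{and}\quad A_t=\bigoplus_{i\leq b}y^i\F[x,z'].
\]
The algebraic unitriangular group acts on $\Delta$. By (\ref{weyl_relations}), sending $\omega$ to the regular function $P_\omega:g\mapsto\omega(gw_0)$ identifies $\Delta^*$ with $A_s\cap A_t$. We give $x,y,z$ the weights $1,1,2$. For $g\in\Gamma_J$, the restriction of $\omega(g\,\cdot)$ to $\Delta_{\leq j}$ then carries the same information as the terms of weighted degree at most $j$ of the polynomial $\gamma\mapsto P_\omega(g\gamma)$.\\

A linear form on $\Ho_J^j(\Delta)$ is a family $(\omega_g)_{g\in\Gamma_J}$ of linear forms on $\Delta_{\leq j}$ with the following property. For each coset of $\Gamma_s$ or $\Gamma_t$ there is $\omega\in\Delta^*$ such that $\omega_g=\omega(g\,\cdot)$ on $\Delta_{\leq j}$ for all $g$ in this coset. If $j'\leq j$ is as in Lemma \ref{generation} then $\Ho_J^j(\Delta)\to\Delta$ is bijective as soon as the following holds.
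\begin{itemize}
\item[$(*)$] For each such family there is a single $\omega\in\Delta^*$ with $\omega_g=\omega(g\,\cdot)$ on $\Delta_{\leq j'}$ for all $g\in\Gamma_J$.
\end{itemize}
For $j=0$ the next lemma amounts to the computation of the local code at a vertex, a problem treated in \cite{DLZ}. We include a short proof.

\begin{lem}\label{small}
If $a+b\leq p-2$ then $\Ho_J^j(\Delta)\to\Delta$ is bijective for all $j\geq0$.
\end{lem}
\begin{proof}
We check $(*)$ with $j'=0$. The function $g\mapsto\omega_g(w_0)$ is given by a unique polynomial $P$ of degree less than $p$ in each of $x,y,z$, and $P\in A_s$. Its reduced representative in the coordinates $x,y,z'$ lies in $A_t$. We need to see that $P\in A_t$.\\

Give $x,y,z$ the bidegrees $(1,0),(0,1),(1,1)$. Let $\bar P$ be a non-zero bihomogeneous component of $P$ whose bidegree $(m,n)$ has maximal sum. Write $\bar P=x^my^nq(z/xy)$. The exponents occurring in $q$ lie between $\max\{0,m-a,n-p+1\}$ and $\min\{m,n,p-1\}$. The coefficient of $x^{m-i}y^{n-i}(z')^i$ in $\bar P$ is the $i$-th derivative of $q$ at $1$. Passing to a reduced representative replaces non-reduced monomials by monomials of smaller weighted degree. Therefore, this derivative vanishes whenever
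\[
 i_0\leq i<n-b,\quad\mbox{where}\quad i_0=\max\{0,m-p+1,n-p+1\}.
\]
Suppose $\max\{m,n\}\geq p$. All exponents of $q$ lie between $i_0$ and $p-1$, so the $i_0$-th derivative of $q$ is non-zero. It has at most $\min\{m,n\}-(m-a)$ non-zero roots counted with multiplicity, and it vanishes at $1$ to order at least $n-b-i_0$. Hence
\[
 n-b-\max\{m,n\}+p-1\leq\min\{m,n\}-m+a.
\]
This says $p-1\leq a+b$, a contradiction. Thus, $i_0=0$ and $\bar P\in A_s\cap A_t$. We subtract $\bar P$ and conclude by induction.
\end{proof}

In order to treat large weights we use the following expansions. Given coordinates $x_1,\ldots,x_r$ on an affine space, the products
\[
 \prod_ix_i^{\alpha_i}(x_i^p-x_i)^{\alpha_i'}\quad\mbox{with}\quad0\leq\alpha_i<p\mbox{ and }\alpha_i'\geq0
\]
form a basis of the polynomial ring. We call them \emph{standard}, and we call $\sum_i\alpha_i'$ the \emph{order} of such a product. Every monomial of a standard product divides its leading monomial. Therefore, the total degree and the degree in each variable can be read off from the standard expansion. Moreover, in top total degree the standard coefficients agree with the monomial coefficients. The $i$-th power of the ideal of all $\F$-rational points is spanned by the standard products of order at least $i$.

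\begin{lem}\label{large}
Let $h\geq1$ be an integer such that
\[
 j\geq18h+12\quad\mbox{and}\quad a+b+5h+3<(h+1)(p-1).
\]
Then $\Ho_J^j(\Delta)\to\Delta$ is bijective.
\end{lem}
\begin{proof}
Put $i=4h+4$ and $D=5h+3$, so that $i\leq D$ and $j\geq2(i+D-1)$. We check $(*)$ with $j'=i-1$, which satisfies the hypothesis of Lemma \ref{generation}. Let $\m\subset\F[x,y,z]$ and $\s\subset\F[y,z]$ be the ideals of all rational points.\\

\emph{Step 1: patching.} Each coset of $\Gamma_s$ comes with a polynomial in $A_s\cap A_t$. These cosets are indexed by the rational points of the $(y,z)$-plane, and $A_s$ is an $\F[y,z]$-module. By the Chinese remainder theorem there is $P\in A_s$ which agrees with the given polynomial to order $i+D$ at each point of each coset. In the same way the cosets of $\Gamma_t$ give $P'\in A_t$. A monomial of ordinary degree less than $i+D$ has weighted degree at most $j$. Hence $P\equiv P'$ modulo $\m^{i+D}$.\\

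We now delete from $P$ all terms whose standard order in $y,z$ is at least $i$. Then we still have $P\in A_s$, and
\begin{equation}\label{congruence}
 P-P'\in\s^i\F[x,y,z]+\m^{i+D}\subseteq\m^i.
\end{equation}
All monomials $x^\alpha y^\beta z^\gamma$ of $P$ satisfy $\lfloor\beta/p\rfloor+\lfloor\gamma/p\rfloor<i$. It suffices to show $P\in A_t$, for then $P=P_\omega$ with $\omega$ as required in $(*)$. We may assume $P\neq0$. Let $n$ be the total degree of $P$ in $y,z$ and let $\bar P$ be its part of degree $n$.\\

\emph{Step 2: conditions on $\bar P$.} Fix $x_0\in\F$ and $l\leq D$, and put $z_0=z-x_0y$. Let $P_l,P_l'\in\F[y,z]$ be the coefficients of $(x-x_0)^l$ in $P$ and $P'$. By (\ref{congruence}) they are congruent modulo $\s^i$. Since $z'=z_0-(x-x_0)y$, the polynomial $P_l'$ has degree at most $b+l$ in $y$ with respect to the coordinates $y,z_0$. Comparing standard expansions in these coordinates, we obtain that
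\begin{equation}\label{conditions}
 \mbox{the coefficient of }(x-x_0)^ly^\beta z_0^\gamma\mbox{ in }\bar P\mbox{ is zero}
\end{equation}
whenever $l\leq D$, $\beta>b+D$ and $\lfloor\beta/p\rfloor+\lfloor\gamma/p\rfloor<i$.\\

\emph{Step 3: a bound for $n$.} Let $\q=(y^p,z^p)\subset\F[y,z]$ and let $\nu$ be maximal with $\bar P\in\F[x]\otimes\q^\nu$. Then $\nu<i$ and $n\leq p\nu+2p-2$. Multiplication identifies $\q^\nu/\q^{\nu+1}$ with the tensor product of $\F[y,z]/\q$ and the space of forms of degree $\nu$ in $\eta=y^p$ and $\zeta=z^p$. Apply to the image of $\bar P$ a linear form on $\F[y,z]/\q$ which does not annihilate it, and set $\eta=1$. We obtain a polynomial $Q(x,\zeta)\neq0$ of degree at most $a$ in $x$ and at most $\nu$ in $\zeta$. Since $z_0^p=\zeta-x_0\eta$, it follows from (\ref{conditions}) that
\begin{equation}\label{conditions_Q}
 \mbox{the coefficient of }(x-x_0)^l(\zeta-x_0)^{g}\mbox{ in }Q\mbox{ is zero}
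\end{equation}
whenever $x_0\in\F$, $l\leq D$ and $p(\nu-g)>b+D$.\\

Write $Q=(\zeta-x)^\rho Q_1$ with $Q_1(x,x)\neq0$, so that $\rho\leq\nu$. The polynomial $Q_1(x,x)$ has degree at most $a+\nu$. Hence there is $x_0\in\F$ such that the multiplicity $e$ of $Q_1$ at $(x_0,x_0)$ satisfies $pe\leq a+\nu$. Since $\nu<D$, our hypothesis gives $e\leq h$. The lowest homogeneous part of $Q$ at $(x_0,x_0)$ is the product of $(\zeta-x)^\rho$ and a non-zero form of degree $e$. It therefore contains a monomial $(x-x_0)^l(\zeta-x_0)^g$ with
\[
 g\leq e\quad\mbox{and}\quad l\leq\rho+e\leq i-1+h=D.
\]
By (\ref{conditions_Q}) we must have $p\nu\leq b+D+pe\leq a+b+D+\nu$. By hypothesis this implies $\nu\leq h$, whence $n<p(h+2)$.\\

\emph{Step 4: conclusion.} In the coordinates $x,y,z'$ the total degree of $P$ is at most $a+2n<p(3h+5)\leq pi$. Thus, its standard expansion in these coordinates only involves products of order less than $i$. By (\ref{congruence}) it is obtained from the standard expansion of $P'$ by deleting terms. Therefore, $P\in A_t$.
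\end{proof}

We return to the original grading of $W$.
\begin{defin}\label{good}
Let $J=\{s,t\}$. A $J$-component of $B$ with highest weight $\xi$ is called \emph{$k$-good} if $j=k-\deg\xi$ is non-negative and
\[
 \langle\xi,\alpha_s^\vee+\alpha_t^\vee\rangle\leq c+2+2j.
\]
We denote by $W^{J,k}\subseteq W$ the span of the $k$-good components.
\end{defin}
Adding $\alpha_s$ or $\alpha_t$ to $\xi$ increases both $j$ and the left hand side by one. By (B1), $W^{J,k}$ is therefore a $J$-module. Clearly, $W^{J,k}\subseteq W^{J,k+1}$.

\begin{prop}\label{rank_two}
If $c\leq p-62$ and $|J|=2$ then the map $\Ho_J^k(W^{J,k})\to W^{J,k}$ is bijective for all $k\geq0$.
\end{prop}
\begin{proof}
Let $V_1$ be a based submodule of a $J$-module $V$. By Lemma \ref{rank_one} (ii) the sequence $\Ho_J^k(V_1)\to\Ho_J^k(V)\to\Ho_J^k(V/V_1)\to0$ is exact. By the five lemma it suffices to treat a single Weyl module $\Delta(a,b)$, truncated $j$ degrees below its top, where $a+b\leq p-60+2j$.\\

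If $a+b\leq p-2$ we apply Lemma \ref{small}. Otherwise, $j\geq30$ and $h=\lfloor(j-12)/18\rfloor\geq1$. Since $j\leq18h+29$ and $p\geq62$ we have
\[
 a+b+5h+3\leq p+1+41h<(h+1)(p-1),
\]
so that Lemma \ref{large} applies.
\end{proof}

\subsection{Gluing}\label{subsection_3_2}

Given $w\in B$ with $w\neq v$, we choose $t(w)\in S$ such that $\epsilon_{t(w)}(w)$ is maximal. The following lemma is the place where the level enters.

\begin{lem}\label{crystal}
Assume $c+8<p$. Let $w\in B$ have degree $k+1\geq1$ and put $t=t(w)$.
\begin{enumerate}[label=(\roman*)]
\item The $t$-string of $w$ is $k$-saturated.
\item If $|J|=2$ and $t\in J$ then $w\in W^{J,k}$.
\item If $|J|=2$ and $w\in W^{J,k}$ then the $s$-string of $w$ is $k$-saturated for some $s\in J$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $e=\epsilon_t(w)\geq1$. For all $r\in S$ we have $\langle\wt w,\alpha_r^\vee\rangle\geq-\epsilon_r(w)\geq-e$. By (\ref{level}) this gives $\varphi_t(w)\leq c+3e$. The $t$-string of $w$ thus has $m+1$ elements with $m\leq c+4e<pe$, and $e$ of them have degree at most $k$. This proves (i).\\

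Let $\xi$ be the highest weight of the $J$-component of $w$ and put $g=k+1-\deg\xi$. Let $r$ be the element of $S\setminus J$. By (\ref{level}) we have
\[
 \sum_{s\in J}\langle\xi,\alpha_s^\vee\rangle=c-\langle\xi,\alpha_r^\vee\rangle=c-\langle\wt w,\alpha_r^\vee\rangle+g\leq c+e+g.
\]
If $t\in J$ then $g\geq e\geq1$. The sum is then at most $c+2g$, which says that the component is $k$-good. This proves (ii).\\

In (iii) the same sum is at most $c+2g$ by assumption, and $g\geq1$. By Lemma \ref{tableaux} there is $s\in J$ with $e'=\epsilon_s(w)\geq g/4$. The $s$-string of $w$ has $m+1$ elements with $m\leq c+8e'<pe'$.
\end{proof}

\begin{thm}\label{presentation}
If $c\leq p-62$ then the $\Gamma$-equivariant map $N\to W$ sending $1$ to $v$ is an isomorphism.
\end{thm}
\begin{proof}
By Lemma \ref{crystal} (i) and Lemma \ref{rank_one} (i) we have $W_{\leq k+1}\subseteq\F[\Gamma]\cdot W_{\leq k}$ for all $k\geq0$. Hence $N\to W$ is surjective. We will construct a left inverse.\\

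Call a linear map $\phi:W_{\leq k}\to N$ \emph{compatible} if it induces a $\Gamma$-equivariant map $\Ho_S^k(W)\to N$. This means that for each $s$ the induced map $\F[\Gamma_s]\otimes W_{\leq k}\to N$ annihilates $R_s^k(W)$. By (\ref{start}), the map $v\mapsto1$ is compatible for $k=0$. We claim that any compatible map on $W_{\leq k}$ extends to a compatible map on $W_{\leq k+1}$.\\

Let $W^{s,k}$ be the span of the $k$-saturated $s$-strings. By Lemma \ref{rank_one} (i) and Proposition \ref{rank_two} there are unique maps
\[
 \phi_s:W^{s,k}\longrightarrow N\quad\mbox{and}\quad\phi_J:W^{J,k}\longrightarrow N\quad(s\in S,\;|J|=2)
\]
which are equivariant for $\Gamma_s$ and $\Gamma_J$, respectively, and agree with $\phi$ in degrees at most $k$. If $s\in J$ then $W^{s,k}\cap W^{J,k}$ is an $\{s\}$-module all of whose strings are $k$-saturated. It is therefore generated over $\F[\Gamma_s]$ by its part of degree at most $k$, and we obtain
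\begin{equation}\label{agreement}
 \phi_s=\phi_J\quad\mbox{on}\quad W^{s,k}\cap W^{J,k}\quad\mbox{whenever }s\in J.
\end{equation}
For $w\in B$ of degree $k+1$ we set $\phi(w)=\phi_{t(w)}(w)$, which is defined by Lemma \ref{crystal} (i).\\

We first show that $\phi=\phi_J$ on $W^{J,k}_{\leq k+1}$ for each $J$. Let $w\in B\cap W^{J,k}$ have degree $k+1$. By Lemma \ref{crystal} (iii) there is $s\in J$ with $w\in W^{s,k}$. Choose a subset $J'\subset S$ with two elements which contains $s$ and $t(w)$. By Lemma \ref{crystal} (ii) we have $w\in W^{J',k}$. Applying (\ref{agreement}) three times gives
\[
 \phi_J(w)=\phi_s(w)=\phi_{J'}(w)=\phi_{t(w)}(w)=\phi(w).
\]

Now fix $s\in S$ and let $J_1,J_2$ be the two subsets of cardinality two which contain $s$. Put $V_i=W^{J_i,k}$. The vector $v$ lies in both $V_i$. If $w\neq v$ is a basis vector of degree at most $k+1$ then $t(w)\in J_i$ for some $i$. By Lemma \ref{crystal} (ii) we have $w\in W^{J_i,\deg w-1}\subseteq V_i$. Thus, $W_{\leq k+1}\subseteq V_1+V_2$, and Lemma \ref{rank_one} (iii) yields
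\[
 R_s^{k+1}(W)=R_s^{k+1}(V_1)+R_s^{k+1}(V_2).
\]
On $(V_i)_{\leq k+1}$ the map $\phi$ is the restriction of the $\Gamma_s$-equivariant map $\phi_{J_i}$. Hence both summands are annihilated, which proves the claim.\\

In the limit we obtain a linear map $\phi:W\to N$ with $\phi(v)=1$. If $w\in W$ then $u_s\otimes w-1\otimes u_sw$ lies in $R_s^k(W)$ for $k$ large. Therefore, $\phi$ is $\Gamma$-equivariant and is left inverse to $N\to W$.
\end{proof}

\begin{cor}\label{coefficients}
Assume $c\leq p-62$ and let $G$ be a finite quotient of $\Gamma$. Then $C(G)$ consists precisely of the functions $\gamma\mapsto\omega(\gamma v)$, where $\omega$ runs through the linear forms on $W$ which are invariant under $\ker(\Gamma\to G)$.\qed
\end{cor}

\section{Applications to the dimension of the codes}\label{section_4}

\subsection{Upper bounds}\label{subsection_4_1}

Let $i\neq j$ in $S$ and let $\mathbf a=(a_h)$ be a family of $n$ variables indexed by the integers $1\leq h\leq3n$ with $h\equiv j-i\bmod3$. We consider the operator
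\[
 X_{ij}(\mathbf a)=\prod_h\exp(a_hf_{i,h})
\]
on $L_\Z[\mathbf a]$. If the $a_h$ take values in $\F$ then it acts on $W$ as the element $\prod_hu_{i,h}^{a_h}$ of $\Gamma$. The image of this element in $G_n$ is $1+(\sum_ha_h\tau^h)E_{ij}$. This parametrizes the corresponding root subgroup of $G_n$ bijectively.

\begin{lem}\label{degrees}
\begin{enumerate}[label=(\roman*)]
\item The polynomial $X_{12}(\mathbf a)X_{13}(\mathbf a')v$ has total degree at most $cn$.
\item A product of $r$ operators $X_{ij}$ in independent variables, applied to $v$, has total degree at most $r^2cn$.
\end{enumerate}
\end{lem}
\begin{proof}
We may work over $\CC$ and use the semi-infinite wedge representation (cf.\ \cite{Kac}, Chapter 14). It has a basis indexed by the subsets of $\Z$ which differ from $\Z_{>0}$ by a finite set. The operator $f_{i,h}$ acts as a signed sum of moves, each of which replaces an element $m\equiv i+h\bmod3$ by a vacant position $m-h$. The set $\Z_{>s}$ is a highest weight vector for the $s$-th fundamental weight. Thus, $L$ is a quotient of the module generated by a tensor product of $c$ such vectors. It suffices to bound the number of moves in a single factor, starting from $\Z_{>s}$.\\

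In (i) all moves end in the residue class $1$ and none starts there. Their targets are therefore distinct integers of this class in the interval $(s-3n,s]$. Hence there are at most $n$ moves.\\

In (ii) we claim that after $r$ operators the set differs from $\Z_{>s}$ only inside $(s-3nr,s+3nr]$. Assume this for $r-1$. The moves of the $r$-th operator $X_{ij}$ start in the class $j$ and end in the class $i$. Their targets are thus distinct integers of the class $i$ which were vacant before, and they lie in $(s-3nr,s+3n(r-1)]$. This proves the claim and shows that the $r$-th operator makes at most $(2r-1)n$ moves. Summing up gives $r^2n$.
\end{proof}

\begin{thm}\label{upper}
If $1\leq c\leq p-62$ then for all $n\geq1$ we have
\[
 \frac{\dim C_n}{|G_n|}\leq\exp\Bigl(-\bigl(1-\tfrac c{p-1}\bigr)^2n\Bigr)\quad\mbox{and}\quad\dim C_n\leq9n\log_2(p)\cdot(25c)^{8n}.
\]
\end{thm}
\begin{proof}
Let $A\cong\F^{2n}$ be the subgroup of $G_n$ generated by the root subgroups in the positions $12$ and $13$. By Corollary \ref{coefficients} and Lemma \ref{degrees} (i), the restriction of a codeword to a coset $gA$ is a polynomial function of degree at most $cn$. The rate is therefore bounded by the proportion of reduced monomials in $2n$ variables which have degree at most $cn$. This is the probability that a sum of $2n$ independent uniform elements of $\{0,\ldots,p-1\}$ is at most $cn$. The mean of the sum is $(p-1)n$, and Hoeffding's inequality gives the first bound.\\

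Write $x_{ij}(a)=1+aE_{ij}$ and consider the map $\F_{p^n}^8\to G_n$ sending $(a_1,\ldots,a_8)$ to
\[
 x_{13}(a_1)x_{21}(a_2)x_{31}(a_3)\,x_{23}(a_4)x_{32}(a_5)x_{23}(a_6)\,x_{12}(a_7)x_{13}(a_8).
\]
It is injective on the set where $a_3a_5\neq0$. Indeed, the first column of the product is $(1+a_1a_3,a_2,a_3)$ and determines $a_1,a_2,a_3$. After removing the first three factors, the first row determines $a_7,a_8$, and the lower right block determines $a_4,a_5,a_6$. Since $|G_n|<p^{8n}$ and $p\geq5$, the image $\Omega$ contains at least half of $G_n$.\\

By averaging, any subset of $G_n$ has at least half of its elements in some translate $g\Omega$. Hence $G_n$ is covered by at most $1+\log_2|G_n|\leq9n\log_2p$ such translates. By Corollary \ref{coefficients} and Lemma \ref{degrees} (ii), the restriction of a codeword to $g\Omega$ is given by a polynomial of degree at most $64cn$ in $8n$ variables over $\F$. The space of these polynomials has dimension
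\[
 \binom{64cn+8n}{8n}\leq(e(8c+1))^{8n}\leq(25c)^{8n}.\qedhere
\]
\end{proof}

\begin{cor}\label{not_c3}
Assume $p\geq251$ and $1\leq d_0=d_1=d_2<p/4$. Then the rate of $C_n$ is at most $e^{-n/16}$. In particular, it tends to zero.
\end{cor}
\begin{proof}
We have $c\leq3(p-1)/4\leq p-62$.
\end{proof}

\subsection{Lower bounds}\label{subsection_4_2}

Let $\mathcal P_c$ be the set of dominant weights $\mu=(a,b)$ of $\slth$ with $a+b\leq c$, and let $V_\mu$ be the corresponding irreducible complex representations. The fusion ring of level $c$ has the basis $([\mu])_{\mu\in\mathcal P_c}$ and non-negative structure constants. We need the following facts (cf.\ \cite{TUY}, and \cite{Bea}, Proposition 2.3 and \S9).
\begin{enumerate}[label=(F\arabic*)]
\item Let $\slth[\sigma]$ act on an irreducible integrable highest weight module $L'$ of level $c$ placed at $\sigma=\infty$, with finite highest weight $\nu_0\in\mathcal P_c$. Let it act on $V_{\nu_1},\ldots,V_{\nu_r}$, with $\nu_i\in\mathcal P_c$, by evaluation at distinct points of $\CC$. Then the dimension of the coinvariants of $L'\otimes V_{\nu_1}\otimes\cdots\otimes V_{\nu_r}$ is the coefficient of $[0]$ in $[\nu_0][\nu_1]\cdots[\nu_r]$.
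\item Put $\vartheta=\pi/(c+3)$. The quantum dimension
\[
 \delta(a,b)=\frac{\sin((a+1)\vartheta)\sin((b+1)\vartheta)\sin((a+b+2)\vartheta)}{\sin^2(\vartheta)\sin(2\vartheta)}
\]
defines a character of the fusion ring, and $1\leq\delta(\mu)\leq\dim V_\mu$.
\end{enumerate}
We set $\kappa_c=\sum_{\mu\in\mathcal P_c}\delta(\mu)\dim V_\mu$.

\begin{thm}\label{lower}
If $1\leq c\leq p-2$ then for all $n\geq1$ we have
\[
 \dim C_n\geq\frac8{(c+2)^3}\,\kappa_c^n,\quad\mbox{and}\quad\kappa_c\geq\max\{7,(c/8)^8\}.
\]
\end{thm}
\begin{proof}
We extend scalars to $\F_{p^n}$. For $\mu\in\mathcal P_c$ the Weyl module of $\SL_3$ with highest weight $\mu$ is simple because $c+2\leq p$ (cf.\ \cite{Jan}, Corollary II.5.6). Given $\boldsymbol\mu=(\mu_0,\ldots,\mu_{n-1})\in\mathcal P_c^n$, let $M_{\boldsymbol\mu}$ be the tensor product of these Weyl modules, where $G_n$ acts on the $j$-th factor through the $j$-th power of Frobenius. By Steinberg's theorems the $M_{\boldsymbol\mu}$ are absolutely simple and pairwise non-isomorphic (cf.\ \cite{Ste}). Hence their matrix coefficients are linearly independent functions on $G_n$.\\

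For variables $x_0,\ldots,x_{n-1}$ put $F_s=\sum_jx_jE_{s,s+1}^{[j]}$, where $E^{[j]}$ acts on the $j$-th factor. On the tensor product of the integral Weyl modules, the divided powers $F_s^{(r)}$ have entries in $\Z[x_0,\ldots,x_{n-1}]$. For $\alpha\in\F$ the element $u_s^\alpha$ acts on $M_{\boldsymbol\mu}$ as $\sum_r\alpha^rF_s^{(r)}$, evaluated at $x_j=\tau^{p^j}$. If a vector $w$ is annihilated by all $F_s^{(r)}$ with $r>d_s$, then all matrix coefficients $g\mapsto\omega(gw)$ are codewords. The rank of a matrix does not increase under specialization. Therefore,
\begin{equation}\label{sum}
 \dim C_n\geq\sum_{\boldsymbol\mu}K_{\boldsymbol\mu}\prod_j\dim V_{\mu_j},
\end{equation}
where $K_{\boldsymbol\mu}$ is the dimension of the common kernel of the operators $F_s^{d_s+1}$ on $M=\bigotimes_jV_{\mu_j}$ for algebraically independent $x_j\in\CC$.\\

The annihilator of $v$ in the enveloping algebra of $\n$ is generated by the $f_s^{d_s+1}$ (cf.\ \cite{Kac}, \S10.4). Thus, $K_{\boldsymbol\mu}$ is the dimension of the coinvariants $(L\otimes M^*)_\n$. Conjugating by diagonal matrices, we identify $\n$ with the subalgebra of $\slth[\sigma]$ generated by $E_{12}$, $E_{23}$ and $\sigma E_{31}$. It consists of the elements whose value at $\sigma=0$ is strictly upper triangular, and it acts on the factors of $M$ by evaluation at the points $x_j^3$. The $\slth[\sigma]$-module induced from the trivial $\n$-module surjects onto $\bigoplus_{\nu\in\mathcal P_c}V_\nu$, evaluated at $\sigma=0$. By Frobenius reciprocity and (F1), $K_{\boldsymbol\mu}$ is therefore at least the sum of all coefficients of $[\nu_0]\prod_j[\mu_j^*]$, where $\nu_0$ is the finite highest weight of $L$.\\

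We apply $\delta$ to this product. Since $\delta(\nu_0)\geq1$ and $\delta(\nu)\leq\dim V_\nu\leq(c+2)^3/8$ for all $\nu\in\mathcal P_c$, we obtain $K_{\boldsymbol\mu}\geq8(c+2)^{-3}\prod_j\delta(\mu_j)$. Together with (\ref{sum}) this proves the first inequality.\\

The weights $(0,0)$, $(1,0)$ and $(0,1)$ give $\kappa_c\geq7$. For the remaining estimate put $\ell=c+3$. We may assume $\ell\geq8$. There are at least $(\ell/12)^2$ weights $\mu=(a,b)$ with $a+1$ and $b+1$ in $[\ell/6,\ell/3]$. Each of them satisfies $\dim V_\mu\geq(\ell/6)^3$ and $\delta(\mu)\geq\sqrt3\,\ell^3/(16\pi^3)$. Hence $\kappa_c\geq10^{-7}\ell^8\geq(c/8)^8$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{lower} bounds $\dim C_n$ from below by an explicit sum of Verlinde numbers. In view of Corollary \ref{coefficients} it is natural to expect equality if $c\leq p-62$, but we do not prove this.
\end{rem}

\begin{thebibliography}{GTZ}
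\bibitem[Bea]{Bea} A.\ Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math.\ Conf.\ Proc.\ 9 (1996), 75--96.
\bibitem[Cab]{Cab} M.\ Cabanes, \emph{A criterion of complete reducibility and some applications}, Ast\'erisque 181--182 (1990), 93--112.
\bibitem[DLZ]{DLZ} I.\ Dinur, S.\ Liu, R.\,Y.\ Zhang, \emph{New codes on high dimensional expanders}, arXiv:2308.15563.
\bibitem[GTZ]{GTZ} L.\ Golowich, I.\ Tamo, G.\ Zhu, \emph{Improved transversal non-Clifford gates from cup products}, arXiv:2609.27801.
\bibitem[HK]{HK} J.\ Hong, S.-J.\ Kang, \emph{Introduction to quantum groups and crystal bases}, Amer.\ Math.\ Soc., 2002.
\bibitem[Jan]{Jan} J.\,C.\ Jantzen, \emph{Representations of algebraic groups}, second edition, Amer.\ Math.\ Soc., 2003.
\bibitem[Kac]{Kac} V.\,G.\ Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge Univ.\ Press, 1990.
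\bibitem[KO]{KO} T.\ Kaufman, I.\ Oppenheim, \emph{Construction of new local spectral high dimensional expanders}, Proc.\ STOC 2018, 773--786.
\bibitem[Koh]{Koh} J.\ Kohlhaase, \emph{Coefficient systems on the Bruhat-Tits building and pro-$p$ Iwahori-Hecke modules}, arXiv:1802.10502.
\bibitem[KT]{KT} S.\ Kopparty, I.\ Tamo, \emph{Algebraic expander codes}, arXiv:2603.24788.
\bibitem[Lus]{Lus} G.\ Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Mat]{Mat} \emph{Good multiplicative locally testable codes from coset complexes over matrix algebras}, preprint, arXiv:2612.16305.
\bibitem[RS]{RS} M.\,A.\ Ronan, S.\,D.\ Smith, \emph{Sheaves on buildings and modular representations of Chevalley groups}, J.\ Algebra 96 (1985), 319--346.
\bibitem[SV]{SV} S.\,D.\ Smith, H.\ V\"olklein, \emph{A geometric presentation for the adjoint module of $\SL_3(k)$}, J.\ Algebra 127 (1989), 127--138.
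\bibitem[Ste]{Ste} R.\ Steinberg, \emph{Representations of algebraic groups}, Nagoya Math.\ J.\ 22 (1963), 33--56.
\bibitem[TUY]{TUY} A.\ Tsuchiya, K.\ Ueno, Y.\ Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv.\ Stud.\ Pure Math.\ 19 (1989), 459--566.
\end{thebibliography}

\end{document}
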